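\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}[1]{\mathcal{#1}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar\partial}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\DF}{\mathrm{DF}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ddt}{\frac{d}{dt}}

\title[Optimal symplectic connections on stable deformations]{Optimal symplectic connections on stable deformations: a proof by minimisation}
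\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ortu proved that a stable small deformation of a holomorphic submersion with an optimal symplectic connection again admits such a connection. We give a shorter proof, which also covers polystable deformations. The moment map flow, and the K\"ahler geometry needed to run it, are replaced by one differential inequality and the minimisation of a continuous function on a compact set.

An appendix applies the argument to K-polystable deformations of constant scalar curvature K\"ahler manifolds.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a compact group acting unitarily on a vector space. By the Kempf--Ness theorem \cite{KN}, an orbit of $K^\C$ is closed exactly when it contains a zero of the moment map. Many equations of complex geometry are expected to follow this model, with closedness replaced by an algebro-geometric stability condition. Near a known solution the problem becomes finite-dimensional. For constant scalar curvature K\"ahler (cscK) metrics this approach goes back to Sz\'ekelyhidi \cite{Sz} and Br\"onnle \cite{Br}; for vector bundles see Buchdahl--Schumacher \cite{BS} and Delloque \cite{De}.

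On a holomorphic submersion, the canonical relatively K\"ahler metrics are the \emph{optimal symplectic connections}. They were defined by Dervan--Sektnan \cite{DS1} when the fibres are cscK, and by Ortu \cite{O1} when the fibres degenerate to cscK manifolds. The corresponding notion of stability is due to Dervan--Sektnan \cite{DS2} and Hallam \cite{Ha}. Our subject is the following theorem of Ortu \cite[Theorem 1.1]{O}.

\begin{theorem}\label{main}
Suppose that the fibration $Y\to B$ admits an optimal symplectic connection. Then so does every sufficiently small deformation $W\to B$ that is stable, or more generally polystable.
\end{theorem}

As in \cite{O}, the fibres need not be cscK, automorphisms are allowed, and the deformations are those for which the equation remains defined. Definition \ref{def:family} makes this precise, and Remark \ref{rmk:setting} compares our formulation with that of \cite{O}.

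The proof in \cite{O} reduces the equation to the vanishing of a map $\mu$ from the deformation space to a Lie algebra $\kk$. Using the theory of Dervan--Hallam \cite{DH}, it shows that $\mu$ is a moment map for a Weil--Petersson K\"ahler form. It then extends this structure to a smooth ambient space, compactifies, and runs the moment map flow. The limit is controlled by theorems of Kirwan and Duistermaat, and stabilisers require a further reduction. The recent extension by Ortu--Sektnan \cite{OS} to a varying polarisation of the base also uses the flow.

We keep the reduction to finite dimensions and replace the rest. Only two properties of $\mu$ are needed. The function $\langle\mu,\xi\rangle$ vanishes at the points fixed by $\xi$, and elsewhere it increases strictly along the flow of $i\xi$. The first property is the topological invariance of the Futaki invariant. The second comes from the second variation of the Mabuchi functional.

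Given these, we minimise $|\mu|$ over the part of an orbit closure that lies in a small closed ball. The two properties keep the minimum off the boundary sphere and force it to be zero. The Hilbert--Mumford theorem then gives a degeneration of $W$ to a fibration that carries a solution, and polystability makes this degeneration a product. We need no flow, no K\"ahler form on the deformation space and no non-integrable complex structures. Singularities and stabilisers need no separate treatment, and we use none of the results proved in \cite{O}.

Several ingredients come from earlier work. Reducing the equation by a change of K\"ahler potential is the first step of \cite{O}, and the formula for $\mu$ is that of \cite{DH,O}. Lemma \ref{lem:variation} is Hallam's convexity \cite[Theorem 4.1]{Ha}, written for arbitrary paths and with the extra term of \cite{O1}. Our use of horizontal lifts follows Fujiki--Schumacher \cite{FS}, and degenerations are built from one-parameter subgroups as in \cite{Sz}. For genuine moment maps, Proposition \ref{prop:min} is a local form of results of Heinzner--Loose \cite{HL} and Sjamaar \cite{Sj}, and the study of critical points of $|\mu|^2$ is due to Kirwan \cite{Ki} and Ness \cite{Ne}.

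\subsection*{Outline}
Section \ref{sec:prelim} contains the minimisation argument and some standard K\"ahler geometry. In Section \ref{sec:osc} we recall the equation and compute its variation. Theorem \ref{main} is proved in Section \ref{sec:main}. Appendix \ref{app} treats cscK metrics.

\section{Preliminaries}\label{sec:prelim}

\subsection{Zeroes in orbit closures}\label{ss:git}
Let $K$ be a compact connected Lie group, with an inner product on its Lie algebra $\kk$, and let $G=K^\C$. Fix a finite-dimensional unitary representation of $K$. We use two classical facts.
\begin{enumerate}
\item[(G1)] Every orbit closure $\overline{Gy}$ contains exactly one closed orbit, and invariant polynomials separate closed orbits \cite[Chapter 1, \S2]{MFK}.
\item[(G2)] There is a one-parameter subgroup $\chi:\C^*\to G$, with $\chi(S^1)\subset K$, such that $\lim_{\tau\to0}\chi(\tau)y$ exists and lies in this closed orbit \cite[Theorem 4.2]{Bi}, \cite[Theorem 1.4]{Ke}.
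\end{enumerate}
In (G2), decomposing $y$ into weight vectors shows that $|\chi(\tau)y|\le|y|$ for $|\tau|\le1$.

Let $V$ be an open ball about the origin, and let $Z\ni0$ be a $K$-invariant closed analytic subset of $V$. An object on $Z$ is called \emph{smooth} if it locally extends smoothly to $V$, and similarly on families over $Z$.

For $y\in Z$ and $\xi\in\kk$, the function $t\mapsto|e^{it\xi}y|^2$ is convex. So the set of $\tau\in\C$ with $e^{i\tau\xi}y\in V$ is a strip around the imaginary axis. The axis is mapped into $Z$, hence so is the strip. As $G=K\exp(i\kk)$, we obtain $\overline{Gy}\cap V\subset Z$. If $K$ acts on a proper holomorphic family over $Z$, integrating holomorphic vector fields lifts $e^{it\xi}$ to the family for as long as $e^{it\xi}y$ stays in $V$. In particular, points of $Z$ in the same $G$-orbit have isomorphic fibres.

\begin{proposition}\label{prop:min}
Let $\mu:Z\to\kk$ be a smooth map such that, for all $y\in Z$ and $\xi\in\kk$,
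\begin{enumerate}
\item[(a)] if $\xi y=0$, then $\langle\mu(y),\xi\rangle=0$;
\item[(b)] if $\xi y\neq0$, then $\ddt\big|_{t=0}\langle\mu(e^{it\xi}y),\xi\rangle>0$.
\end{enumerate}
Then for every $w\in Z$ close enough to $0$, the closed orbit in $\overline{Gw}$ contains a zero of $\mu$.
\end{proposition}

\begin{proof}
We first show that every zero $z$ of $\mu$ has a closed orbit. If not, (G2) gives $\xi\in\kk$ with $\xi z\ne0$ such that $z'=\lim_{t\to-\infty}e^{it\xi}z$ exists. The path stays in $Z$ for $t\le0$, and $\xi z'=0$. By (a) and (b), $0=\langle\mu(z'),\xi\rangle<\langle\mu(z),\xi\rangle=0$, which is absurd.

Fix $r>0$ smaller than the radius of $V$. For $w\in Z$ with $|w|\le r$, let $z_w$ minimise $|\mu|$ on the compact set $\overline{Gw}\cap\{|y|\le r\}$. We claim that $|z_w|<r$ when $w$ is close to $0$. Otherwise there are $w_j\to0$ such that $z_{w_j}$ converges to a point $z$ with $|z|=r$. Since $|\mu(z_{w_j})|\le|\mu(w_j)|$, and $\mu(0)=0$ by (a), we have $\mu(z)=0$. Thus $Gz$ is closed. But every invariant polynomial $p$ satisfies $p(z)=\lim p(w_j)=p(0)$, contradicting (G1).

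Now put $\xi=\mu(z_w)$. Since $z_w$ is an interior minimum,
\[
0=\ddt\Big|_{t=0}|\mu(e^{it\xi}z_w)|^2=2\ddt\Big|_{t=0}\langle\mu(e^{it\xi}z_w),\xi\rangle .
\]
Then (b) gives $\xi z_w=0$, and (a) gives $|\mu(z_w)|^2=0$. The orbit of $z_w$ is closed by the first paragraph.
\end{proof}

\subsection{Scalar curvature and the Donaldson--Futaki invariant}
Let $(F,H)$ be a polarised manifold of dimension $d$. We write Hermitian metrics $\phi$ on $H$ additively, with curvature $\omega=i\del\delbar\phi$, and ignore factors of $2\pi$. For a real function $f$ put $\m Df=\delbar\nabla^{1,0}f$ and $\nabla f=\re\nabla^{1,0}f$. Then $\m L_{\nabla f}\omega=i\del\delbar f$ and $(\nabla f)f=|\del f|^2$.

At a cscK metric, the linearisation of the scalar curvature is $-\m D^*\m D$. For any path $\phi_t$ of positively curved metrics and any constant $s$, the second variation formula for the Mabuchi functional \cite[Chapter 4]{SzBook} reads
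\begin{equation}\label{eq:mabuchi}
\ddt\int\dot\phi\,(s-\Scal)\,\omega^d=\int|\m D\dot\phi|^2\omega^d+\int\big(\ddot\phi-|\del\dot\phi|^2\big)(s-\Scal)\,\omega^d .
\end{equation}

Suppose that $\C^*$ acts on $(F,H)$. For large $j$, write the dimension of $H^0(F,H^j)$ as $a_0j^d+a_1j^{d-1}+\cdots$ and its total weight as $b_0j^{d+1}+b_1j^d+\cdots$. Then $\DF=(a_1b_0-a_0b_1)/a_0^2$ is the Donaldson--Futaki invariant of any test configuration with this central fibre. By the equivariant Riemann--Roch theorem, it is determined by the $S^1$-equivariant Chern numbers of $H$ and of the canonical bundle. If $\omega$ is $S^1$-invariant, with Hamiltonian $h$ and average scalar curvature $\widehat S$, then
\begin{equation}\label{eq:futaki}
\DF=\kappa\,\frac{\int h\,(\widehat S-\Scal(\omega))\,\omega^d}{\int\omega^d}
\end{equation}
for a constant $\kappa\ne0$ that depends only on conventions \cite[\S2.2]{Do}.

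\subsection{First-order deformations of cscK manifolds}\label{ss:nu}
Now let $\omega$ be cscK, and let $E$ be the space of real functions of mean zero in $\ker\m D$. For $f\in E$ the fields $\nabla f$ and $J\nabla f$ are real holomorphic and lift to $H$, and the second is Killing.

The first-order deformations of $(F,H)$ form a vector space $\widetilde H^1(F)$, on which $\Aut(F,H)$ acts holomorphically. Each class has a unique \emph{harmonic representative}, namely a $\delbar$-closed, $\omega$-symmetric form in $\Omega^{0,1}(T^{1,0}F)$ orthogonal to the image of $\m D$ \cite{FS,Sz}. This gives an $L^2$ Hermitian product on $\widetilde H^1(F)$, which is preserved by isomorphisms of polarised K\"ahler manifolds. Put
\[
A_fv=\ddt\Big|_{t=0}\exp(-t\nabla f)^*v\qquad(f\in E),
\]
and let $A_f=0$ for constant $f$. The operator $A_f$ is Hermitian because $J\nabla f$ is Killing. For $v\in\widetilde H^1(F)$, define $\nu\in E$ by
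\begin{equation}\label{eq:nu}
\int_Ff\,\nu\,\omega^d=-\langle A_fv,v\rangle\qquad\text{for all }f\in E .
\end{equation}
Up to a positive factor, this is the quadratic term of the scalar curvature in the direction $v$, denoted $\nu$ in \cite{O1,O}.

\section{Optimal symplectic connections}\label{sec:osc}

Fix a connected polarised manifold $(B,L)$ of dimension $n$ and a K\"ahler form $\omega_B\in c_1(L)$. A \emph{fibration} is a proper holomorphic submersion onto $B$, with connected fibres of dimension $m$, together with a relatively ample line bundle.

We consider fibrations $(Y,H_Y)$ with a \emph{relatively cscK degeneration}. This is a holomorphic family of fibrations over a disc whose non-central members are isomorphic to $(Y,H_Y)$, and whose central member $(X,H_X)$ has cscK fibres with isomorphic groups $\Aut_0(X_b,H_b)$. The derivative of the family at the centre gives classes $v_b\in\widetilde H^1(X_b)$, written collectively as $v$. The equation depends only on the pair $(X,v)$.

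\subsection{The equation}
Let $\phi$ be a metric on $H_X$ whose curvature $\omega$ is cscK on each fibre; we call it \emph{relatively cscK}. The spaces $E$ of the fibres form a vector bundle $E\to B$, whose sections are functions on $X$. Let $p_E$ be the fibrewise $L^2$ projection onto $C^\infty(E)$, and put $\langle f,g\rangle=\int_Xfg\,\omega^m\wedge\omega_B^n$. Formula \eqref{eq:nu}, applied to each $v_b$, defines $\nu\in C^\infty(E)$.

The form $\omega$ splits $TX$ into vertical and horizontal parts $\m V$ and $\m H$. Let $\rho$ be the curvature of the induced metric on $\Lambda^m\m V$, and set
\[
\Theta=\Delta_{\m V}\Lambda_{\omega_B}\omega_{\m H}+\Lambda_{\omega_B}\rho_{\m H}.
\]
Replacing $\omega_{\m H}$ by the symplectic curvature, as in \cite{O}, does not change $\Theta$, since the two differ by a form on $B$. For $\omega_k=\omega+k\omega_B$ there are expansions \cite[\S4]{DS1}, \cite[Proposition 5.4]{O1}
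\begin{equation}\label{eq:expansion}
\begin{aligned}
\Scal(\omega_k)&=\widehat S_b+k^{-1}\big(\Scal(\omega_B)+\Theta\big)+O(k^{-2}),\\
\omega_k^{n+m}&=\tbinom{n+m}{n}k^n\big(\omega^m\wedge\omega_B^n+O(k^{-1})\big),
\end{aligned}
\end{equation}
where $\widehat S_b$ is the constant scalar curvature of the fibres. The error terms are smooth in $k^{-1}$ and in any parameters.

\begin{definition}[\cite{DS1,O1}]
Fix $\lambda>0$. The form $\omega$ is an \emph{optimal symplectic connection} for $Y\to B$ if
\[
\m S(\phi):=p_E\Theta+\tfrac{\lambda}{2}\nu=0 .
\]
\end{definition}

\subsection{The variation of the equation}
For $f\in C^\infty(B)\oplus C^\infty(E)$ put $\m Rf=\delbar\nabla_{\m V}^{1,0}f$. This is a $(0,1)$-form with values in $\m V^{1,0}$ that vanishes on vertical vectors. We measure it using $\omega_B$ and the fibre metrics. We also write $\|A_fv\|^2=\int_B|A_fv_b|^2\omega_B^n$.

\begin{lemma}\label{lem:variation}
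Let $\phi_t$ be a smooth path of relatively cscK metrics on $H_X$, and put $c=\ddot\phi-|\del_{\m V}\dot\phi|^2$. Then $\dot\phi\in C^\infty(B)\oplus C^\infty(E_t)$, and
\begin{equation}\label{eq:variation}
-\ddt\langle\dot\phi,\m S\rangle=2\|\m R\dot\phi\|^2+\lambda\|A_{\dot\phi}v\|^2-\langle c,\m S\rangle ,
\end{equation}
where everything is computed with respect to $\phi_t$.
\end{lemma}

\begin{proof}
The first claim follows by differentiating the cscK equation on each fibre. Adding a path of functions on $B$ to $\phi_t$ changes neither side of \eqref{eq:variation}. So we may assume that $\dot\phi_t\in C^\infty(E_t)$, and it is enough to compute at $t=0$.

Let $g_t$ be the flow of the time-dependent vertical field $-\nabla\dot\phi_t$. On each fibre, $g_t$ is an automorphism with $g_t^*\omega_t=\omega_0$. Hence $f_t=g_t^*\dot\phi_t$ lies in $C^\infty(E_0)$, and so does $\dot f_0=c$. Put $v_t=g_t^*v$, so that $\dot v_0=A_{f_0}v$. Pulling back by $g_t$ gives
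\[
-\langle\dot\phi_t,\nu_t\rangle=\int_B\langle A_{f_t}v_t,v_t\rangle\,\omega_B^n ,
\]
where the right side uses the fixed metric $\omega_0$. Since $A_{f_0}$ is Hermitian, differentiation yields
\begin{equation}\label{eq:var1}
-\ddt\langle\dot\phi,\nu\rangle=2\|A_{\dot\phi}v\|^2-\langle c,\nu\rangle .
\end{equation}

For the term $\Theta$, apply \eqref{eq:mabuchi} to $\omega_t+k\omega_B$ with $s=\widehat S_b$. For $f\in C^\infty(E)$ we have $\nabla_k^{1,0}f=\nabla_{\m V}^{1,0}f+O(k^{-1})$. Lower an index of $\m D_kf$ to obtain a symmetric $(0,2)$-tensor. Its purely vertical part is $O(k^{-1})$. Its purely horizontal part is $O(1)$, because $\m Rf$ takes vertical values. Its two mixed parts are both $\m Rf+O(k^{-1})$, by symmetry. Each horizontal index contributes a factor $k^{-1}$ to the squared norm, so
\[
|\m D_kf|_k^2=2k^{-1}|\m Rf|^2+O(k^{-2}).
\]
Divide \eqref{eq:mabuchi} by $\binom{n+m}{n}k^{n-1}$ and let $k\to\infty$, using \eqref{eq:expansion}. As $\dot\phi$ and $c$ are sections of $E$, we may replace $\Scal(\omega_B)+\Theta$ by $p_E\Theta$ in the limit. This gives
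\begin{equation}\label{eq:var2}
-\ddt\langle\dot\phi,p_E\Theta\rangle=2\|\m R\dot\phi\|^2-\langle c,p_E\Theta\rangle .
\end{equation}
Now add $\lambda/2$ times \eqref{eq:var1} to \eqref{eq:var2}.
\end{proof}

\subsection{Stability of fibrations}
A \emph{fibration degeneration} of $(W,H_W)$ is a $\C^*$-equivariant flat projective family over $B\times\C$, with connected fibres and an equivariant relatively ample line bundle, whose restriction to $B\times\{1\}$ is $(W,H_W^r)$ for some $r>0$. Twisting by $kL$ for $k\gg0$ gives a test configuration, with Donaldson--Futaki invariant
\[
\DF_0+k^{-1}\DF_1+O(k^{-2}).
\]

\begin{definition}[\cite{DS2,Ha}]
The fibration is \emph{polystable} if every fibration degeneration has $(\DF_0,\DF_1)\ge(0,0)$ in the lexicographic order, and equality occurs only when its normalisation is a product over an open set $U\subset B$ whose complement has codimension at least two. It is \emph{stable} if, moreover, the $\C^*$-action on the fibration in such a product is always trivial.
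\end{definition}

\section{Stability and optimal symplectic connections}\label{sec:main}

Suppose from now on that $Y\to B$ has an optimal symplectic connection, given by a metric $\phi$ on $H_X$. Let $K$ be the identity component of the compact group of automorphisms of $(X,H_X)$ that cover the identity of $B$ and preserve $\phi$ and every $v_b$. Apart from the circle of scalars, which acts only on line bundles, this is the identity component of the group $K_{\pi,v}$ of \cite{O}.

\subsection{Deformations}
Let $Z\subset V$ be as in \S\ref{ss:git}. All actions below are trivial on $B$.

\begin{definition}\label{def:family}
We call $Z$ a \emph{deformation space} of $Y\to B$ if it carries the following data.
\begin{enumerate}
\item A $K$-equivariant holomorphic family of fibrations $(Y_y,H_{Y_y})$, $y\in Z$, with $Y_0=Y$. Each $Y_y$ has a relatively cscK degeneration, with pair $(X_y,v_y)$. For $y=0$ it is the given one, and $K$ acts on it, trivially on the disc.
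\item A $K$-equivariant holomorphic family $(\m X,H_{\m X})\to B\times Z$ formed by the $X_y$, in which the groups $\Aut(X_{y,b},H_{y,b})$ have constant dimension and the classes $v_{y,b}$ are holomorphic and $K$-invariant. The metric $\phi$ extends to a smooth $K$-invariant metric on $H_{\m X}$ that is relatively cscK on each $X_y$.
\end{enumerate}
We also require the family of pairs to be effective:
\begin{enumerate}
\item[(3)] No non-zero vector in the Zariski tangent space $T_0Z$ induces a trivial first-order deformation of $X\to B$ together with the polarisations and the classes $v_b$ of its fibres.
\end{enumerate}
A \emph{small deformation} of $Y$ is a fibration isomorphic to $Y_w$ for some $w\in Z$ near $0$.
\end{definition}

\begin{remark}\label{rmk:setting}
The deformations in \cite[\S4]{O} are the points of the space $V_\pi^+$ of \cite[\S3.1]{O2}. Like \cite{O}, we take the deformation space as given. The list above is our formulation of that setting. Items (1) and (2) describe the universal family and the assignment $y\mapsto(x_y,v_y)$, which we understand to be holomorphic.

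Item (3) is not listed separately in \cite{O}, and it combines two conventions. First, the parameters are not redundant. Since $V_\pi^+$ lies in the Kuranishi space of $X$, it may contain directions along which $Y$ is only moved by automorphisms of $X\to B$. These are removed by passing to a $K$-invariant transversal, which loses no isomorphism class. Second, a fibration is identified, to first order, with its pair $(X,v)$, as in \cite[\S3.3]{O}. When $X_y=Y_y$ and $v_y=0$, item (3) is just injectivity of the Kodaira--Spencer map.

We use (3) only for the strict inequality in Proposition \ref{prop:monotone}. The proof in \cite{O} needs this inequality too. There it appears as the positivity of the Weil--Petersson form for which the operator is a moment map.
\end{remark}

Because the fibrewise kernels of $\m D$ have constant dimension, the bundles $E_y$, the projections $p_E$ and the harmonic representatives of the $v_{y,b}$ depend smoothly on $(y,b)$ and on the relatively cscK metric. We shrink $V$ freely. By the equivariant Ehresmann theorem, we may assume that the families of the $X_y$ and of the $Y_y$ are smoothly and $K$-equivariantly trivial, together with their polarisations and canonical bundles.

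\subsection{Reduction to finite dimensions}
Let $\phi$ be any metric on $H_{\m X}$ as in (2), with curvature $\omega$. Write $\m S_y$ for the function $\m S(\phi)$ of the pair $(X_y,v_y)$, so that $\m S_0=0$.

For $\xi\in\kk$, let $\sigma$ be the holomorphic vector field on $\m X$ whose imaginary part generates $e^{t\xi}$. Its real part generates the local flow $a_t=e^{it\xi}$. Since $v$ is holomorphic and $K$-invariant, $a_t$ is an isomorphism from $(X_y,v_y)$ to $(X_{a_ty},v_{a_ty})$. Put $h_\xi=\ddt\big|_{t=0}a_t^*\phi$. In a local frame, invariance of $\phi$ says that $h_\xi$ is $\sigma\phi$ plus a holomorphic function. Hence
\begin{equation}\label{eq:ham}
\iota_\sigma\omega=i\delbar h_\xi .
\end{equation}
Define a smooth map $\mu:Z\to\kk$ by
\begin{equation}\label{eq:mu}
\langle\mu(y),\xi\rangle=-\int_{X_y}h_\xi\,\m S_y\,\omega^m\wedge\omega_B^n .
\end{equation}

\begin{lemma}\label{lem:reduction}
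After shrinking $V$, the metric in {\rm(2)} can be chosen so that $\mu(y)=0$ implies $\m S_y=0$.
\end{lemma}

\begin{proof}
For $u\in C^\infty(E_y)$, let $g_t$ be the flow of the vertical field $\nabla u$ and put $\psi(u)=\int_0^1g_t^*u\,dt$, as in \cite[\S2]{Ha}. On each fibre the curvature of $\phi+\psi(u)$ is $g_1^*\omega$. So this metric is relatively cscK, and
\[
\m F(y,u)=(g_1^{-1})^*\m S(\phi+\psi(u))
\]
is a section of $E_y$. Its value at $b$ is a smooth function of $y$ and of the $2$-jet of $u$ at $b$. Identify the bundles $E_y$ with $E=E_0$, smoothly and $K$-equivariantly. Then extend the coefficients of $\m F$ smoothly from $Z$ to $V$, in any way.

Let $-P$ be the derivative of $\m F$ in $u$ at $(0,0)$. Applying Lemma \ref{lem:variation} to $\phi+\psi(tu)$ at $t=0$, where $\m S=0$, gives
\[
\langle Pu,u\rangle=2\|\m Ru\|^2+\lambda\|A_uv\|^2 .
\]
The symbol of $\m R$ at a real covector $\zeta\ne0$ on $B$ is the injective map $u\mapsto\zeta^{0,1}\otimes\nabla_{\m V}^{1,0}u$. Thus $P$ is strongly elliptic, and has index zero. Let $\Pi$ be the orthogonal projection onto the finite-dimensional space
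\[
N=\{u\in C^\infty(E):\m Ru=0,\ A_uv=0\}.
\]
Then $\langle(P+\Pi)u,u\rangle>0$ for $u\ne0$, so $P+\Pi:C^{2,1/2}(E)\to C^{0,1/2}(E)$ is invertible. By the implicit function theorem, for small $y$ the equation
\[
\m F(y,u)=\Pi u
\]
has a unique small solution $u_y$, and $u_0=0$. It is smooth in $(y,b)$ by elliptic regularity, and $K$-equivariant over $Z$ by uniqueness. Replace $\phi$ by $\phi+\psi(u_y)$, which again satisfies (2). Then $\m S_y=T_y(\Pi u_y)$, where the linear maps $T_y:N\to C^\infty(X_y)$ are continuous in $y$ and $T_0$ is the inclusion.

Every $u\in N$ equals $h_\xi|_X$ for some $\xi\in\kk$ (compare \cite[Proposition 5.8]{O1}). Indeed, $\eta=\nabla^{1,0}_{\m V}u$ is holomorphic on $X$. So $\iota_\eta\omega-i\delbar u$ is $\delbar$-closed and vanishes on vertical vectors, and is therefore pulled back from $B$. Integrating it against $\omega^m$ along the fibres shows that it is zero. Thus $\im\eta$ lifts to $H_X$ preserving $\phi$, with Hamiltonian $u$, and it fixes $v$ because $A_uv=0$.

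Choose $\xi_j\in\kk$ such that the $e_j=h_{\xi_j}|_X$ form a basis of $N$. The matrix $\langle T_ye_i,h_{\xi_j}\rangle$ is invertible at $y=0$, hence for small $y$. So $\mu(y)=0$ forces $\Pi u_y=0$, and then $\m S_y=0$.
\end{proof}

We fix this metric, and verify the two hypotheses of Proposition \ref{prop:min}.

\begin{proposition}\label{prop:monotone}
After shrinking $V$, we have $\ddt\big|_{t=0}\langle\mu(e^{it\xi}y),\xi\rangle>0$ whenever $\xi y\ne0$.
\end{proposition}

\begin{proof}
Write $h=h_\xi$ and split $\sigma=\sigma^{\m V}+\sigma^\sharp$, where $\sigma^{\m V}$ is tangent to the fibres of $\m X\to B\times Z$ and $\sigma^\sharp$ is $\omega$-orthogonal to them. By \eqref{eq:ham}, $\sigma^{\m V}=\nabla_{\m V}^{1,0}h$. In holomorphic coordinates $y^a$ on $V$ and $z^j$ on the fibres,
\begin{equation}\label{eq:lift}
\sigma^\sharp=\dot y^a\big(\del_a-\phi^{j\bar l}\phi_{a\bar l}\,\del_j\big),
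\end{equation}
where $\dot y$ is the projection of $\sigma$ to $Z$. So along $X_y$ the field $\sigma^\sharp$ depends on $\xi$ only through $\dot y$, whose length is a constant multiple of $|\xi y|$.

Apply Lemma \ref{lem:variation} on $X_y$ to the path $\phi_t=a_t^*\phi$. Since $\dot\phi_t=a_t^*h$ and $a_t$ is an isomorphism of pairs, the left side of \eqref{eq:variation} is the derivative in the statement. We compute the three terms on the right at $t=0$.

First, $\sigma$ is holomorphic, so $\m Rh=-\delbar\sigma^\sharp$ along $X_y$. Second, let $\alpha$ be the vertical tensor on $\m X$ formed by the harmonic representatives of the $v_{y,b}$. It is $K$-invariant, so $\m L_{\im\sigma}\alpha=0$. As $\im\sigma^{\m V}$ is Killing on each fibre, $\m L_{\im\sigma^{\m V}}\alpha$ is the harmonic representative of $\pm iA_hv_y$. Hence $\|A_hv_y\|=\|\m L_{\im\sigma^\sharp}\alpha\|$. Third, \eqref{eq:ham} gives $\ddot\phi=(\re\sigma)h=-i\omega(\sigma,\bar\sigma)$. Subtracting $|\del_{\m V}h|^2=-i\omega(\sigma^{\m V},\overline{\sigma^{\m V}})$ leaves
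\[
c=-i\omega(\sigma^\sharp,\overline{\sigma^\sharp})=O(|\xi y|^2).
\]
Since $\m S_y=O(|y|)$, we conclude that
\begin{equation}\label{eq:key}
\ddt\Big|_{t=0}\langle\mu(e^{it\xi}y),\xi\rangle=2\|\delbar\sigma^\sharp\|^2+\lambda\|\m L_{\im\sigma^\sharp}\alpha\|^2+O\big(|y|\,|\xi y|^2\big),
\end{equation}
with an implied constant independent of $y$ and $\xi$.

Suppose that the left side is non-positive for a sequence $(y_j,\xi_j)$ with $y_j\to0$ and $\xi_jy_j\ne0$. Rescale $\xi_j$ so that $|\dot y_j|=1$. Along a subsequence, $\dot y_j$ converges to a unit vector $\dot y\in T_0Z$. By \eqref{eq:lift}, the fields $\sigma_j^\sharp$ converge smoothly to a lift $Q$ of $\dot y$ along $X$, which projects to zero in $B$ and is $\omega$-orthogonal to the fibres. By \eqref{eq:key},
\[
\delbar Q=0,\qquad\m L_{\im Q}\,\alpha=0 .
\]
The first equation says that $Q$ trivialises the first-order deformation of $X\to B$ in the direction $\dot y$. Since $\iota_Q\omega$ vanishes on each $X_b$, the Chern connection lifts $Q$ holomorphically to the line bundle along $X_b$. So the trivialisation preserves the polarisation of each fibre. By the second equation it also preserves each $v_b$. This contradicts (3).
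\end{proof}

\begin{lemma}\label{lem:futaki}
Let $y\in Z$. If $\xi y=0$, then $\langle\mu(y),\xi\rangle=0$. Moreover, for every circle in $K$ that fixes $y$, the induced action on $Y_y$ has $\DF_0=\DF_1=0$.
\end{lemma}

\begin{proof}
The closure of $e^{\R\xi}$ is a torus fixing $y$. By linearity we may therefore assume that $\xi$ generates a circle. The manifolds $Y_y$, $Y$, $X$ and $X_y$ are equivariantly diffeomorphic for this circle, compatibly with their canonical bundles and with the polarisations twisted by $kL$. For $Y$ and $X$ this follows from Ehresmann's theorem applied to the degeneration. So all four have the same Donaldson--Futaki invariant for every $k\gg0$.

We compute it on $X_y$. There $\sigma$ is vertical, so $h_\xi$ is, up to normalisation, a Hamiltonian for every $\omega_k$. Its fibrewise mean is constant, because \eqref{eq:ham} gives
\[
i\delbar\int_{X_y/B}h_\xi\,\omega^m=\frac1{m+1}\int_{X_y/B}\iota_\sigma\omega^{m+1}=0 .
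\]
Subtracting this constant, we may take $h_\xi\in C^\infty(E_y)$. Then \eqref{eq:futaki} and \eqref{eq:expansion} show that $\DF_0=0$ and that $\DF_1$ is a non-zero multiple of $\langle h_\xi,p_E\Theta\rangle$. As $\xi$ fixes $v_y$, formula \eqref{eq:nu} gives $\langle h_\xi,\nu\rangle=0$. Hence $\DF_1$ is a non-zero multiple of $\langle\mu(y),\xi\rangle$.

The same computation on $X$ gives $\DF_1=0$, because $\mu(0)=0$. Both claims follow.
\end{proof}

\subsection{Optimal symplectic connections on stable deformations}
The following statement contains Theorem \ref{main}.

\begin{theorem}\label{thm:precise}
For every $w\in Z$ close enough to $0$, the fibration $W=Y_w$ has a fibration degeneration, smooth over $B\times\C$ and with $\DF_0=\DF_1=0$, whose central fibre admits an optimal symplectic connection. If $W$ is polystable, then $W$ itself admits one.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:futaki} and Proposition \ref{prop:monotone}, we can apply Proposition \ref{prop:min}. It gives a zero $z$ of $\mu$ in the closed orbit of $\overline{Gw}$. By Lemma \ref{lem:reduction}, $Y_z$ admits an optimal symplectic connection. Choose $\chi$ as in (G2), with
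\[
w_0=\lim_{\tau\to0}\chi(\tau)w\in Gz .
\]
Then $w_0\in Z$, and $Y_{w_0}\cong Y_z$ by \S\ref{ss:git}.

Pull back the family of the $Y_y$ along the equivariant disc $\tau\mapsto\chi(\tau)w$, $|\tau|\le1$. The action identifies it with the product family away from $\tau=0$, so it extends equivariantly over $\C$, and over $\mathbb P^1$. The result is projective, hence algebraic. We obtain a fibration degeneration of $W$, smooth over $B\times\C$, with central fibre $Y_{w_0}$. Since $\chi$ fixes $w_0$, Lemma \ref{lem:futaki} gives $\DF_0=\DF_1=0$.

Now let $W$ be polystable. The degeneration is normal, so it is a product over an open set $U\subset B$ whose complement has codimension at least two. Thus $W$ and $Y_{w_0}$ are isomorphic over $U$, as polarised fibrations.

For $j\gg0$, the direct images of the $j$-th powers of the two polarisations are vector bundles on $B$, and the two fibrations embed in the associated projective bundles. These vector bundles are isomorphic over $U$. By Hartogs' theorem, the isomorphism and its inverse extend over $B$. The extension carries $W$ onto $Y_{w_0}$, since each is the closure of its part over $U$. The isomorphism of polarisations also extends, again by Hartogs' theorem. Hence $W\cong Y_z$, and $W$ admits an optimal symplectic connection.
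\end{proof}

\begin{remark}
The solution is found for the degeneration attached to $z$. If $W$ is stable, then $\chi$ acts trivially on $Y_{w_0}$, hence on $X$. It therefore consists of scalars, and $z$ lies in the orbit of $w$. The same conclusion holds for polystable $W$ whenever the stabilisers $G_y$ have the dimension of the automorphism groups of the polarised fibrations $Y_y$, since orbits in the boundary of $Gw$ have larger stabilisers.
\end{remark}

\appendix
\section{Stability of deformations of cscK manifolds}\label{app}

The next result was stated by Sz\'ekelyhidi \cite{Sz}. A gap in his argument was identified and repaired, using the moment map flow, in \cite[Appendix A]{O}.

\begin{theorem}
If $(X,H)$ admits a cscK metric, then so does every sufficiently small K-polystable deformation of $(X,H)$.
\end{theorem}

\begin{proof}
Let $\phi$ be a metric on $H$ with cscK curvature, and let $K$ be the identity component of the group of automorphisms of $(X,H,\phi)$. The Kuranishi family of $(X,H)$ is a $K$-equivariant family over an analytic subset $Z$ of a ball in $\widetilde H^1(X)$. It contains all small deformations, and its Kodaira--Spencer map at $0$ is injective; see \cite[Proposition 7]{Sz} and \cite[Lemma 6.1]{CS}. Extend $\phi$ to a $K$-invariant metric on the family, and choose a smooth equivariant trivialisation.

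Put $\m S=\Scal-\widehat S$, and let $\Pi$ be the projection onto the real kernel of $\m D$ on $X$, which consists of the functions $h_\xi$. Since $\m D^*\m D+\Pi$ is invertible, we can solve $\m S_y(\phi+u_y)=\Pi u_y$ for small $y$. Replace $\phi$ by $\phi+u_y$ and define $\mu$ by \eqref{eq:mu}, with $B$ a point. As in Lemma \ref{lem:reduction}, the zeroes of $\mu$ give cscK metrics.

With \eqref{eq:mabuchi} in place of Lemma \ref{lem:variation}, the computation of \eqref{eq:key} becomes
\[
\ddt\Big|_{t=0}\langle\mu(e^{it\xi}y),\xi\rangle=\|\delbar\sigma^\sharp\|^2+O\big(|y|\,|\xi y|^2\big).
\]
Injectivity of the Kodaira--Spencer map gives hypothesis (b) of Proposition \ref{prop:min}, by the same limiting argument. If a circle fixes $y$, its Donaldson--Futaki invariant on $X_y$ equals that on $X$, which is zero. By \eqref{eq:futaki} this gives hypothesis (a).

As in Theorem \ref{thm:precise}, every small deformation therefore has a smooth test configuration with $\DF=0$ and cscK central fibre. If the deformation is K-polystable, this test configuration is a product.
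\end{proof}

\end{document}
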